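# Coloured Young diagrams for $\mathcal N=1$ punctures in M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the equivariant localization equations for toric $\mathcal N=1$ punctures of M5-branes with positive fluxes. These punctures are classified by Young diagrams with coloured rows. The diagram and the R-symmetry determine the topology, and the central charge is given in closed form as the volume of a polyhedron. For arbitrary fluxes we prove the variational principle proposed by Couzens, Lüscher and Sparks, and show that it has at most one solution in which all toric two-cycles have positive size. In such a solution every compact exceptional divisor of a resolved $\mathbb C^3/\mathbb Z_K$ carries negative flux. For an infinite family of locally $\mathcal N=1$ punctures we reproduce the central charge from a field theory anomaly computation.

## 1 Introduction and overview

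Regular $\mathcal N=2$ punctures of $N$ M5-branes on a Riemann surface are labelled by Young diagrams, and their central charges are known in both field theory and gravity [2,3]. Much less is known with $\mathcal N=1$ supersymmetry. The gravity duals for smooth surfaces were found in [4], within the class of [5]. Xie proposed on the basis of rotated branes that simple $\mathcal N=1$ punctures correspond to coloured Young tableaux [6]. The orbifold points of spindle solutions were identified as $\mathcal N=1$ punctures in [7].

The closest work to ours is that of Couzens, Lüscher and Sparks [1]. Using the equivariant forms of [8], they wrote the trial central charge as
$$
a=-\tfrac98\, b_1b_2(b_1p_2+b_2p_1)N^3-\sum_{\rm punctures}\delta a\,. \tag{1.1}
$$
Here the normal bundle of the surface is $\mathcal O(-p_1)\oplus\mathcal O(-p_2)$, and the R-symmetry vector is $\xi=b_1\partial_{\varphi_1}+b_2\partial_{\varphi_2}$ with $b_1+b_2=1$. Their $\mathcal N=2$ result for $\delta a$ is an explicit function of the Young diagram. Their $\mathcal N=1$ result depends on a choice of resolution of $\mathbb C^3/\mathbb Z_K$, on a boundary flux, and on unknown values $y_a$ of a spinor bilinear at the fixed points. They proposed that extremizing over the $y_a$ imposes the four-form equation of motion, and checked this for $K=3,5$. The resulting coupled quadratic equations were solved only for $K=3$, and a field theory derivation was left open.

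Since then the method has been applied to type IIB punctures [9], and localization has been used to evaluate M-theory anomaly inflow [10–12]. Related extremization problems appear in [13]. To our knowledge the equations for $\mathcal N=1$ punctures have not been solved in any generality. We study them here for a class of toric punctures that contains the resolved orbifolds of [1].

We call a solution *admissible* if the spinor at each fixed point has the chirality of the local complex structure, and if M2-branes on all toric two-cycles have positive dimension. The precise inequalities are (2.9). They are the $\mathcal N=1$ version of the inequalities that make $\mathcal N=2$ flux data a Young diagram. As in [1], our results concern the localization equations, and we do not prove that the corresponding supergravity solutions exist.

#### Arbitrary fluxes

We show that the boundary flux is fixed by the other fluxes, and we prove the variational principle for every toric puncture. The trial central charge is strictly concave in the $y_a$ on the admissible region, so there is at most one admissible solution. We also find a selection rule: a toric four-cycle lying in one hemisphere of the $S^4$ must have negative flux. Resolved orbifolds with compact exceptional divisors therefore never describe punctures whose fluxes are all positive.

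#### Positive fluxes

By a *coloured Young diagram* we mean a finite set of distinct integer triples $(h_A;\alpha_1^A,\alpha_2^A)$ with multiplicities $n_A>0$, such that
$$
h_A\ge1\,,\qquad \alpha_1^A+\alpha_2^A=h_A-1\,,\qquad \sum_A h_An_A=N\,. \tag{1.2}
$$
It has $n_A$ rows of length $h_A$ and colour $\alpha^A$. Our main result is that, for generic $b_i$, these diagrams classify the admissible toric punctures with positive fluxes. (For special fluxes a two-cycle has zero size; see section 4.2.) With $\rho_i^A=\alpha_i^A/h_A$, the central charge is
$$
\boxed{\ \delta a=-\frac{27}{8}\,b_1b_2\int_{\mathsf T}\min_A F_A(s)\,ds_1ds_2\ } \tag{1.3}
$$
where $\mathsf T=\{s_1,s_2\ge0,\ s_1+s_2\le N\}$ and
$$
F_A(s)=\sum_B h_Bn_B\max\{b_2\rho_1^B+b_1\rho_2^A,\ b_2\rho_1^A+b_1\rho_2^B\}-b_2\rho_1^As_1-b_1\rho_2^As_2\,. \tag{1.4}
$$
No resolution has to be chosen, and only the extremization over $b_1$ remains. The orbifold and $\mathcal N=2$ formulae of [1] are special cases.

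#### Field theory

Diagrams with $\alpha_2^A\in\{0,-1\}$ are pairs of ordinary Young diagrams. For every such pair we give a sequence of flips and nilpotent Higgsings of a maximal puncture. Its anomalies reproduce (1.3) as a function of $b_i$ and of the diagram, up to terms linear in $N$.

Section 2 sets up the geometry and section 3 treats arbitrary fluxes. Section 4 derives the classification and (1.3). Section 5 contains the field theory computation, and we conclude in section 6.

## 2 Toric punctures

### 2.1 Geometry

Contributions of different punctures add, so we consider a single one. Let $\vartheta$ be the $2\pi$-periodic angle around the marked point. In the basis $(\partial_{\varphi_1},\partial_{\varphi_2},\partial_\vartheta)$ we have $\xi=(b_1,b_2,0)$, and we take $b_i>0$.

A *toric puncture* is an oriented six-orbifold with a $T^3$ action and boundary $S^1\times S^4$, whose orbit space is a three-ball. Apart from this boundary, the surface of the ball is divided into polygonal faces, with bigons allowed. Three distinct faces meet at each vertex. Over a face $A$ a circle with generator $v_A$ collapses, giving a four-cycle $D_A$.

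There are two non-compact faces, with $v_1=(1,0,0)$ and $v_2=(0,1,0)$. They meet only along two half-lines, which continue into the bolts at the poles of the $S^4$ and end at vertices $\rm N$ and $\rm S$. The other $d$ faces are compact, with
$$
v_A=(-\alpha_1^A,-\alpha_2^A,h_A)\,,\qquad h_A\geq 1\,,\qquad \alpha_1^A+\alpha_2^A=h_A-1\,. \tag{2.1}
$$
The last equation is the Calabi–Yau condition. We set $h_1=h_2=0$. By Euler's formula there are $2d$ vertices, and the compact edges form a connected graph.

List the faces at a vertex $a=(A,B,C)$ in cyclic order, with the convention ${\rm N}=(1,A,2)$. The orbifold order $k_a>0$, the orientation $\sigma_a=\pm1$ and the weights are defined by
$$
\sigma_ak_a=\det(v_C,v_B,v_A)\,,\qquad \xi=\epsilon_Av_A+\epsilon_Bv_B+\epsilon_Cv_C\,.
$$
The weights obey $\sum\epsilon_A=1$ and $\sum h_A\epsilon_A=0$. In the geometries of [1] the $v_A$ lie in the triangle with corners $v_1$, $v_2$ and $(-\alpha_1,-\alpha_2,K)$, and $\sigma_a=\pm1$ on the northern and southern resolutions respectively.

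Define $\langle AB\rangle=\det(\xi,v_B,v_A)$, so that $\epsilon_C=\sigma_a\langle AB\rangle/k_a$. Then
$$
\langle AB\rangle=h_Ah_B(\tau_B-\tau_A)\,,\quad \langle 1A\rangle=b_2h_A\,,\quad \langle A2\rangle=b_1h_A\,,\qquad \tau_A\equiv b_2\rho_1^A-b_1\rho_2^A\,. \tag{2.2}
$$
If we set $\tau_1=-\infty$ and $\tau_2=+\infty$, a compact edge has $\langle AB\rangle>0$ exactly when $\tau_A<\tau_B$.

We call $b_i$ *generic* if distinct vectors $v_A$ have distinct $\tau_A$. This excludes finitely many values, and we assume it until section 4.3. The $2d-2$ vertices other than $\rm N,S$ are then isolated fixed points, or nuts.

### 2.2 Flux quantization

For a function $f$ on the vertices, a compact face $A$, and an edge $e=AB$ joining $a=(A,B,\cdot)$ to $a'=(B,A,\cdot)$, define
$$
I_A[f]=\sum_{a=(A,B,C)}\frac{\sigma_af_a}{k_a\epsilon_B\epsilon_C}\,,\qquad \nabla_ef=\frac{f_a-f_{a'}}{\langle AB\rangle}\,.
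$$
These are the fixed point formulae for $D_A$ and for the two-cycle $C_e$ over $e$. They are related by
$$
h_AI_A[f]=\sum_{e=AB}(h_A-h_B)\nabla_ef\,, \tag{2.3}
$$
where the sum is over the edges of $A$. Indeed, the coefficient of $f_a$ on the right is
$$
\frac{\sigma_a}{k_a}\Big(\frac{h_A-h_B}{\epsilon_C}+\frac{h_A-h_C}{\epsilon_B}\Big)=\frac{\sigma_ah_A}{k_a\epsilon_B\epsilon_C}\,,
$$
by the two relations among the weights. In particular $I_A[1]=0$.

We write $y_a$ for the rescaled bilinear called $\hat y_a$ in [1]. The flux through $D_A$ and the gluing condition are [1]
$$
n_A=\tfrac12b_1b_2\,I_A[y]\,,\qquad y_{\rm N}=-y_{\rm S}=N\,. \tag{2.4}
$$
The angles $(\varphi_1,\varphi_2,\vartheta)$ have winding numbers $v_A$ around $D_A$. In the closed internal space $M$ we therefore have $[S^4]=\sum h_A[D_A]$ and $[D_i]=\sum\alpha_i^A[D_A]-p_i[S^4]$, summed over compact faces. Hence
$$
N=\sum_Ah_An_A\,,\qquad N^{[i]}=\sum_A\alpha_i^An_A\,, \tag{2.5}
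$$
where $N^{[i]}$ is the contribution of the puncture to the flux through $D_i$. This determines the quantity that was treated as boundary data in [1].

We will need the general solution of (2.4). For $x\in\mathbb R^d$, the equivariant two-form class $\sum x_A[D_A]$ has fixed point values $(Dx)_a=\sum_{A\ni a}x_A\epsilon_A$. These vanish at $\rm N$ and $\rm S$.

**Lemma.** *The kernel of $D$ is spanned by $h=(h_A)$. A function $f$ vanishing at $\rm N,S$ has $I_A[f]=0$ for all compact $A$ if and only if $f=Dx$ for some $x$.*

To prove this, suppose $Dx=0$ and set $x_1=x_2=0$. At each vertex take the covector with values $x_A$ on the three vectors $v_A$. It annihilates $\xi$. The covectors at the two ends of an edge $AB$ agree on the basis $\xi,v_A,v_B$, so all of them coincide. The common covector annihilates $v_1$ and $v_2$, which gives $x\propto h$. Conversely $Dh=0$, so $D$ has rank $d-1$.

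On functions supported at the nuts, $I$ is the transpose of $D$ with respect to the non-degenerate form $\sum_a\sigma_af_ag_a/(k_a\epsilon_A\epsilon_B\epsilon_C)$. Its kernel thus has dimension $(2d-2)-(d-1)=d-1$. This kernel contains the image of $D$, because an equivariant two-form integrates to zero on a four-cycle. The two spaces are therefore equal.

### 2.3 Observables

In our notation the $\mathcal N=1$ formula of [1] reads
$$
\delta a=-\frac9{16}b_1b_2\Big[3(b_1\mathfrak n+b_2N^{[1]})N^2+(2b_1\bar\rho_2-b_2\bar\rho_1)N^3+\frac{b_1^2b_2^2}2\sum_{\rm nuts}\frac{\sigma_ay_a^3}{k_a\epsilon_A\epsilon_B\epsilon_C}\Big]\,. \tag{2.6}
$$
Here $\bar\rho_i$ is the average of $\rho_i^A$ over the compact faces at $\rm N$ and $\rm S$, and
$$
\mathfrak n=-\frac{b_2^2}{2}\sum_{{\rm nuts}\ (1,B,C)}\frac{\sigma_ay_a}{k_a\epsilon_B\epsilon_C}\,.
$$
Its derivation uses only fixed point data, so it applies to any toric puncture.

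Let $\mathcal G$ be the equivariant class of the four-form flux, normalized to take the value $\frac12b_1b_2y_a$ at $a$. Then (1.1) and (2.6) are equivalent to
$$
a=\frac94\int_M\mathcal G^3\,, \tag{2.7}
$$
which is the leading term of anomaly inflow [14]. The nut terms clearly agree. For the bolts, let $W$ be the sum of their two $\mathcal G$-periods and $q_i=\bar\rho_i-p_i$ their mean normal degrees. They contribute $\frac9{16}b_1b_2[3N^2W-(b_2q_1+b_1q_2)N^3]$ to (2.7). Localizing the flux through $D_1$ gives $W=b_2(N^{[1]}-p_1N)+b_1(q_2N+\mathfrak n)$, and substitution yields the remaining terms of (1.1) and (2.6).

Every solution of (2.4) comes from a class of the form
$$
\mathcal G=N\big([\Sigma^{\rm N}]-\tfrac12b_1b_2\big)+\sum_ec_e[C_e]+\sum_Ax_A[D_A]\,, \tag{2.8}
$$
where brackets denote equivariant Poincaré duals and $\Sigma^{\rm N}$ is the northern bolt. Indeed, if $\sum x_A[D_A]$ has degree zero on every $C_e$, then $Dx$ is constant, hence zero, so $x\propto h$. It follows that constants $c_e$ independent of $b_i$ produce any fluxes with $\sum h_An_A=N$. By the lemma, the $x_A$ then sweep out all solutions with these fluxes.

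Thus for fixed topology and fluxes, $a$ is a homogeneous cubic polynomial in $(b_1,b_2,x_A)$, as $a$-maximization [15] requires. It was noted in [1] that this fails in the variables $(b_i,y_a)$.

Finally, we call $y$ *admissible* if
$$
\sigma_ay_a>0\ \text{ at every vertex},\qquad \nabla_ey>0\ \text{ on every compact edge}. \tag{2.9}
$$
The Killing spinor is chiral at a fixed point, with chirality given by the sign of $y_a$. The first condition matches this to the local complex structure. An M2-brane on $C_e$, oriented by $v_A$ and $v_B$, has dimension $\frac32b_1b_2\nabla_ey$ times the order of the orbifold group along $e$. The second condition makes this positive. For the $\mathcal N=2$ punctures of [1], (2.9) says that the column heights of the Young diagram are positive and ordered.

## 3 Extremization

### 3.1 The variational principle

The four-form equation of motion provides an equivariantly closed two-form $\Phi^Y$ whose zero-form part is proportional to $y^2$ [8]. Its periods are proportional to $\nabla_e(y^2)$. The following is the statement proposed in [1].

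*At fixed $b_i$ and fluxes, $a$ is stationary if and only if the numbers $\nabla_e(y^2)$ satisfy all homology relations among the $C_e$.*

By (2.7) and (2.8) we have $\partial a/\partial x_A=\frac{27}4\int_{D_A}\mathcal G^2$. Stationarity therefore means
$$
I_A[y^2]=0\quad\text{for all compact }A\,. \tag{3.1}
$$
If this holds, the lemma gives $y^2=N^2+D\lambda$ for some $\lambda$. Then $\nabla_e(y^2)$ is the intersection number of $C_e$ with $\sum\lambda_AD_A$, so it respects every homology relation.

Conversely, the covector with values $h_A-h_B$ on the $v_B$ annihilates $v_A$. It therefore gives the toric homology relation $\sum_{e=AB}(h_A-h_B)[C_e]=0$ inside $D_A$. By (2.3), imposing this relation on the periods is exactly (3.1).

From now on a *solution* means a solution of (2.4) and (3.1).

### 3.2 Uniqueness

*For given topology, fluxes and $b_i$ there is at most one admissible solution. If it exists, it is the maximum of $a$ on the admissible region.*

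The Hessian of $a$ is $H_{AB}=\frac{27}2\int_M\mathcal G[D_A][D_B]$. For $A\ne B$ this is the sum of $\frac{27}4b_1b_2\nabla_ey$ over the edges between $A$ and $B$. Since $Dh=0$, localization on $D_A$ gives $\sum_BH_{AB}h_B=0$, which fixes the diagonal entries. Hence
$$
\sum_{A,B}H_{AB}x_Ax_B=-\frac{27}4b_1b_2\sum_{e=AB}(\nabla_ey)\,h_Ah_B\Big(\frac{x_A}{h_A}-\frac{x_B}{h_B}\Big)^2\,, \tag{3.2}
$$
summed over edges between compact faces.

The union of the compact faces is connected, because it contains the connected graph of compact edges. For admissible $y$, (3.2) is therefore negative unless $x\propto h$, and that direction does not change $y$. The conditions (2.9) are linear in $y$, so the admissible region is convex. A strictly concave function on a convex set has at most one stationary point, which is its maximum.

### 3.3 The sign of the flux

Let $y$ be admissible, and regard it as a height function on the graph of edges. By (2.2) and (2.9), the edge $AB$ descends from the vertex $(A,B,C)$ exactly when $\tau_A<\tau_B$. Each vertex is therefore a local extremum on the boundary of exactly one compact face, the one with the middle value of $\tau$. There are $2d$ vertices and $d$ compact faces, so each compact face has just one local maximum $y_A^+$ and one local minimum $y_A^-$.

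At a height between $y_A^-$ and $y_A^+$ the face $A$ thus has two neighbours $L$ and $R$, and they satisfy $\tau_L<\tau_A<\tau_R$. Following left neighbours from any face leads to face 1, whose boundary is monotonic. We conclude that *the faces present at any height form a single chain from 1 to 2, ordered by $\tau$*. In particular the vectors $v_A$ and intervals $(y_A^-,y_A^+)$ determine the topology.

Define the step function
$$
r_A(y)=u_{LA}-u_{AR}\,,\qquad u_{AB}\equiv\frac{b_1b_2(h_B-h_A)}{\langle AB\rangle}\,,
$$
and note that $u_{1A}=b_1$ and $u_{A2}=-b_2$. For any function $g$, (2.3) becomes $b_1b_2h_AI_A[g(y)]=\int r_A\,g'\,dy$. The equations (2.4) and (3.1) are then
$$
\int_{y_A^-}^{y_A^+}r_A\,dy=2h_An_A\,,\qquad \int_{y_A^-}^{y_A^+}r_A\,y\,dy=0\,. \tag{3.3}
$$

The same identity shows that $r_A$, extended by zero, jumps by $-b_1b_2h_A\sigma_a/(k_a\epsilon_B\epsilon_C)$ as $y$ increases through $y_a$. The product $\epsilon_B\epsilon_C$ is positive at the two extrema of $A$ and negative at its other vertices. Since $\sigma_a$ is the sign of $y_a$, we obtain two facts:

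- On $(y_A^-,y_A^+)$, $r_A$ is non-decreasing for $y>0$ and non-increasing for $y<0$.
- $r_A>0$ near $y_A^+$ if $y_A^+>0$, and near $y_A^-$ if $y_A^-<0$.

Now let $r$ be any non-decreasing function on $(p,q)$, with $p\ge0$, that is positive near $q$. Then
$$
\int_p^q r\,y\,dy\le0\quad\Longrightarrow\quad\int_p^q r\,dy<0\,. \tag{3.4}
$$
Indeed $r$ must change sign at some $y_0>0$, and then $0<\int r\,(y-y_0)\,dy\le-y_0\int r\,dy$. Applying (3.4) to (3.3), after reflecting $y$ if necessary, gives the selection rule.

*In an admissible solution, a compact face whose vertices all have the same $\sigma_a$ has $n_A<0$.*

This applies to every compact exceptional divisor of a resolved $\mathbb C^3/\mathbb Z_K$, at either pole.

## 4 Punctures with positive flux

### 4.1 Classification

Consider an admissible solution with all $n_A>0$. We assume nothing further about its topology, and no symmetry between the hemispheres. By the selection rule $y_A^-<0<y_A^+$ for every $A$. All faces thus belong to the chain at $y=0$, so their vectors are distinct. With (2.5), the data $(v_A,n_A)$ form a coloured Young diagram. We now show that this diagram determines the solution.

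We use the following flow, a version of the straight skeleton construction [16]. Order the faces by $\tau$ and assign them positive lengths $\ell_A$. Let the lengths evolve in a time $\zeta$ by
$$
\frac{d\ell_A}{d\zeta}=-(u_{LA}-u_{AR})\,, \tag{4.1}
$$
where $L,R$ are the nearest surviving faces, possibly 1 or 2. Delete a face when its length reaches zero. The initial lengths determine all deletion times.

For $y\ge0$ set
$$
\ell_A^\pm(y)=\int_y^{|y_A^\pm|}r_A(\pm y')\,2y'\,dy'\,.
$$
The second equation in (3.3) says that $\ell_A^+(0)=\ell_A^-(0)$. This common value is positive, since otherwise (3.4) applied to both halves would give $n_A<0$.

As a function of $\zeta=y^2$, $\ell_A^\pm$ has derivative $-r_A(\pm y)$ and is concave. It therefore stays positive until $y=|y_A^\pm|$. So $\ell^+$ and $\ell^-$ both solve (4.1), with the same initial data. It follows that $y_A^-=-y_A^+$ and that each $r_A$ is even. The solution is necessarily symmetric between the hemispheres.

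Next consider $\int_y^{y_A^+}r_A\,dy'$ for $y\geq0$. This is concave in $y$, and by (3.3) it equals $h_An_A>0$ at $y=0$. It therefore also solves (4.1), now with $\zeta=y$. We have shown:

*The height $y_A^+=-y_A^-$ is the deletion time of $A$ in the flow (4.1) with initial lengths $h_An_A$.*

This fixes the topology and all the $y_a$ in terms of the diagram.

### 4.2 The explicit solution

The flow is solved by $F=\min_AF_A$, with $F_A$ as in (1.4). Parametrize $\mathsf T$ by $s_1=t-b_1y$ and $s_2=N-t-b_2y$, so that $y=N-s_1-s_2$. Then
$$
F_A={\rm const}-\tau_At+b_1b_2(1-1/h_A)\,y\,.
$$
The line $F_A=F_B$ has $dt/dy=u_{AB}$. The sides $s_1=0$ and $s_2=0$ have $dt/dy=u_{1A}$ and $u_{A2}$ respectively.

In (1.4) the first entry of the maximum is the larger one when $\tau_B>\tau_A$. If $A'$ is the successor of $A$ in the $\tau$ ordering, then at $y=0$ this gives
$$
F_A-F_{A'}=(\tau_{A'}-\tau_A)\Big(t-\sum_{\tau_B\le\tau_A}h_Bn_B\Big)\,.
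$$
The region $\{F=F_A\}$ therefore meets $y=0$ in an interval of length $h_An_A$. The region is convex, so it cannot reappear after it has closed. The lengths of its slices hence solve (4.1).

Now take two copies of the polyhedron
$$
\mathcal P=\{(s,z):\ s\in\mathsf T,\ z\ge-F(s)\}
$$
and glue them along $y=0$, reversing the sign of $y$ on the second copy. Assign $v_i$ to the face $s_i=0$ and $v_A$ to the face $z=-F_A$.

Suppose that $\mathcal P$ is simple, meaning that three faces meet at each vertex. Then the result is a toric puncture. Its slices are ordered by $\tau$ and it has no horizontal edges, so $\nabla_ey>0$. Each northern vertex is the top $(L,A,R)$ of a shrinking face. There
$$
0<r_A=\frac{b_1b_2h_A\,\sigma_ak_a}{\langle LA\rangle\langle AR\rangle}\,,
$$
so $\sigma_a=1$, and the mirror vertex has $\sigma_a=-1$. The first equation in (3.3) holds by construction, and the second holds because $r_A$ is even. Combined with section 4.1, this proves the classification.

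*For generic $b_i$, admissible solutions with positive fluxes, over all toric topologies, are in bijection with the coloured Young diagrams for which $\mathcal P$ is simple.*

The polyhedron fails to be simple only when neighbouring faces are deleted at the same time. A two-cycle then has zero size, and we understand (1.3) as the continuous extension to this case.

### 4.3 The central charge

Let $\ast$ denote the compact face at $\rm N$, so that $\bar\rho_i=\rho_i^\ast$. A northern nut $(1,A,R)$ has $k_a=h_Ah_R(\rho_2^A-\rho_2^R)$. Using (2.2) and including its mirror image, it contributes $y_a(\rho_2^A-\rho_2^R)$ to $\mathfrak n$.

Along $s_1=0$ we have $dF/dy=b_1\rho_2^A$ on face $A$, while (1.4) and (2.5) give $F(0,N)=b_2N^{[1]}$. Integrating from $y=0$ to $N$,
$$
F(0,0)=b_2N^{[1]}+b_1(N\rho_2^\ast+\mathfrak n)\,.
$$
The first two terms in the bracket of (2.6) therefore equal
$$
3N^2F(0,0)-(b_2\rho_1^\ast+b_1\rho_2^\ast)N^3=6\int_{\mathsf T}F_\ast\,. \tag{4.2}
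$$

For the nut sum we decompose the volume by vertices, in the spirit of [17]. Start from $F_\ast$ and include the other $F_A$ in the minimum one at a time, in order of decreasing $y_A^+$. When $A$ is included, all earlier faces are present at every height below $y_A^+$. The new plane thus cuts off exactly one tetrahedron, with apex $a=(L,A,R)$ and base on $y=0$.

To find its volume, use coordinates $X_L,X_A,X_R$, where $X_B=h_B(z+F_B)$ for compact faces, $X_1=b_2s_1$ and $X_2=b_1s_2$. Up to a constant, $X_B$ is the pairing of $v_B$ with $(b_2s_1,b_1s_2,z)$. The Jacobian is therefore $b_1b_2k_a$, and $\sum\epsilon_BX_B=b_1b_2(y_a-y)$. The tetrahedron is $X_L,X_R\ge0\ge X_A$, $y\ge0$, with $\epsilon_L,\epsilon_R>0>\epsilon_A$. Removing it changes $6\int_{\mathsf T}F$ by
$$
\frac{b_1^2b_2^2\,y_a^3}{k_a\epsilon_L\epsilon_A\epsilon_R}\,.
$$
This is the contribution of $a$ and its mirror image to the bracket of (2.6). The whole bracket is thus $6\int_{\mathsf T}F$, which proves (1.3).

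It remains to maximize over $b_1$. With (1.3), the function (1.1) is continuous on $[0,1]$ and vanishes at both ends. It has an interior maximum whenever it is positive somewhere.

Moreover, every interior local maximum lies at generic $b_i$. At a non-generic value, (1.4) shows that $\partial_{b_1}\int_{\mathsf T} F$ jumps by
$$
\sum_A{\rm area}\{F=F_A\}\sum_{B:\ \tau_B=\tau_A}h_Bn_B\,\big|\partial_{b_1}(\tau_B-\tau_A)\big|\,.
$$
Faces with a common $\tau$ together occupy a region of positive area, so this jump is positive. Then $a$ has a convex kink, which cannot be a maximum. The topology of the puncture is the one found at the maximizing $b_i$.

### 4.4 Examples

**Orbifolds.** For a single row type $(K;\alpha_1,\alpha_2)$ we have $F=b_2\rho_1(N-s_1)+b_1\rho_2(N-s_2)$. This gives $\delta a=-\frac98b_1b_2(b_2\alpha_1+b_1\alpha_2)N^3/K$, as in [1].

**$\mathcal N=2$ punctures.** Take all $\alpha_2^A=0$, with row lengths $h_1>\dots>h_d$, and let $y_j=\sum_{i\le j}h_in_i$. (In this example the indices label compact faces.) Then $F=b_2\int_0^{N-s_1}(1-1/h)\,dy$, where $h=h_j$ on $(y_{j-1},y_j)$. Equation (1.3) becomes
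$$
\delta a=-\frac9{16}b_1b_2^2\Big[2N^3-3N^2\sum_jn_j+\sum_j\frac{y_j^3-y_{j-1}^3}{h_j}\Big]\,,
$$
which is the $\mathcal N=2$ result of [1].

**$\mathbb Z_3$.** Take $b_1>b_2$. For the resolution with flux $n$ through the $\mathbb{CP}^2$ at each pole, the stationary points found in [1] are
$$
y_{1,2}=N-2n\pm2(b_1/b_2)^{\kappa_{1,2}}\sqrt{n(n-N)}\,,\qquad \kappa_1=-\kappa_2=\tfrac12\,.
$$
These are complex for $0<n<N$, in accordance with the selection rule. Here (2.9) reads $0<y_1<y_2<N$. Using $b_1(N^2-y_2^2)=b_2(N^2-y_1^2)$, this holds precisely for the lower sign with
$$
n<0\,,\qquad 4(b_1-b_2)\,n(n-N)<b_2N^2\,.
$$

Positive flux is carried by a different topology, in which the two exceptional divisors are joined across the equator. Its diagram has $\nu$ rows $(3;1,1)$ and $N-3\nu$ rows $(1;0,0)$. There is one northern nut, at $y=3\nu(b_1-b_2)/b_1$, with weights $(b_1-b_2,-b_2,3b_2)$. Also $F_\ast=b_1\nu$. Hence
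$$
\delta a=-\frac{27}{16}\,b_2\,\nu\,\big[b_1^2N^2-3(b_1-b_2)^2\nu^2\big]\,,\qquad 0<\nu<N/3\,.
$$

## 5 Field theory

### 5.1 Two-colour punctures

Consider diagrams whose rows have the types $(h;h-1,0)$ and $(h;h,-1)$. They form two ordinary Young diagrams $Y_+$ and $Y_-$. Either one alone gives a locally $\mathcal N=2$ puncture, but the two preserve different supersymmetries. It is natural to identify them with the unrotated and rotated branes of [6].

Let $m_i$ be the column heights of both diagrams. Set $\beta_i=b_2$ for a column of $Y_+$ and $\beta_i=b_1$ for a column of $Y_-$. Number the columns so that $\omega_i\equiv\beta_im_i$ is non-increasing.

To evaluate (1.3), write $F=b_2(N-s_1)-H$. From the slopes in (1.4), $H=\max\{H_+(s_1),H_-(s_2)\}$, where a row of length $h$ gives slope $-b_2/h$ in $H_+$ or $-b_1/h$ in $H_-$. Each row occupies an interval of length $h$, with the shortest rows first. By (2.5), $H_+(0)$ and $H_-(0)$ are $b_2$ and $b_1$ times the respective numbers of rows, so $H_\pm$ vanishes at $|Y_\pm|$.

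Therefore $H_+\le\omega$ exactly when $|Y_+|-s_1\le\sum_{i\in Y_+}\min(m_i,\omega/b_2)$, and similarly for $H_-$. It follows that $H\geq0$, and that $\{H\le\omega\}$ is a right triangle with legs
$$
\Lambda(\omega)=\sum_i\frac{\min(\omega,\omega_i)}{\beta_i}\,.
$$
Thus $\int_{\mathsf T}H=\frac12\int_0^\infty(N^2-\Lambda^2)\,d\omega$. Expanding the square gives
$$
-\frac{32}9\,\delta a=4b_1b_2^2N^3-b_1b_2\Big[4\sum_i\frac{\omega_i^3}{\beta_i^2}+2\sum_{i<j}\frac{3\omega_i^2\omega_j+\omega_j^3}{\beta_i\beta_j}\Big]\,. \tag{5.1}
$$
Since $a=\frac3{32}(3\,{\rm Tr}R^3-{\rm Tr}R)$, this is the gravity prediction for the contribution of the puncture to ${\rm Tr}R^3$.

### 5.2 Flips and Higgsing

Consider a theory with an ${\rm SU}(P)$ flavour symmetry without cubic anomaly, and an adjoint chiral operator $\mu$. Suppose that
$$
R[\mu]=2\beta\,,\qquad {\rm Tr}\,RT^aT^b=-(P\beta'+\eta)\,\delta^{ab}\,,\qquad\{\beta,\beta'\}=\{b_1,b_2\}\,, \tag{5.2}
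$$
with ${\rm tr}\,T^aT^b=\frac12\delta^{ab}$ in the fundamental. A maximal puncture has $P=N$, $\beta=b_2$ and $\eta=0$. We use two standard operations [18–20]. As usual we assume that the vevs exist and that there are no accidental symmetries.

A *flip* adds an adjoint chiral multiplet $\tilde\mu$ of R-charge $2\beta'$ with superpotential ${\rm tr}\,\tilde\mu\mu$, and replaces $\mu$ by $\tilde\mu$. It adds $P(\beta'-\beta)$ to the mixed anomaly. So (5.2) still holds, with $\beta\leftrightarrow\beta'$ and the same $\eta$. It adds $(P^2-1)(\beta'-\beta)^k$ to ${\rm Tr}R^k$.

A *Higgsing* gives $\mu$ a nilpotent vev with a single Jordan block of size $m$. This leaves ${\rm SU}(P-m)$ and shifts $R\to R-2\beta T_3$. For each spin $j$ in the adjoint one removes $2j$ Goldstone multiplets, of R-charges $2\beta(1+j_3)$ with $j_3=-j,\dots,j-1$ [18,19]. Their fermions have
$$
\textstyle\sum R=-2j\beta'\,,\qquad \sum R^3=-2j(4j^2-1)\beta^2\beta'-2j\beta'^3\,.
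$$
The spins that contribute are $j=1,\dots,m-1$, together with $j=\frac12(m-1)$ in the fundamental and antifundamental of ${\rm SU}(P-m)$. Removing the latter adds $(m-1)\beta'$ to the mixed anomaly. So (5.2) holds with
$$
P\to P-m\,,\qquad\eta\to\eta+\beta'\,. \tag{5.3}
$$
The shift of $R$ adds $-2\beta^2(P\beta'+\eta)\,m(m^2-1)$ to ${\rm Tr}R^3$. Subtracting all the Goldstone multiplets, the total changes are
$$
\begin{aligned}
\Delta{\rm Tr}R^3&=-\beta^2\beta'\,m(m-1)(6P-2m+1)-2\beta^2\eta\,m(m^2-1)+\beta'^3(m-1)(2P-m)\,,\\
\Delta{\rm Tr}R&=\beta'(m-1)(2P-m)\,.
\end{aligned}\tag{5.4}
$$

Now start from a maximal puncture and Higgs successively with $m=m_1,m_2,\dots$. Before step $i$, flip if necessary so that $\beta=\beta_i$. We measure anomalies relative to the theory without the puncture, which is reached by a single Higgsing with $m=N$. By (5.4) the initial values are then
$$
{\rm Tr}R^3=N(N-1)\big[(4N+1)b_1b_2^2-b_1^3\big]\,,\qquad{\rm Tr}R=-N(N-1)b_1\,.
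$$
By (5.3), step $i$ has $P=\sum_{j\ge i}m_j$ and $\eta=\sum_{j<i}\beta_j'$.

Take the $m_i$ large with the number of columns fixed. The cubic part of the final anomaly is
$$
{\rm Tr}R^3\big|_{\rm cubic}=4b_1b_2^2N^3-2\sum_i\beta_i^2m_i^2\Big[\beta_i'\Big(2m_i+3\sum_{j>i}m_j\Big)+m_i\sum_{j<i}\beta_j'\Big]\,. \tag{5.5}
$$
Substituting $m_i=\omega_i/\beta_i$ and $\beta_i'=b_1b_2/\beta_i$ turns (5.5) into (5.1), term by term.

The quadratic terms cancel. Each operation changes the quadratic parts of ${\rm Tr}R^3$ and ${\rm Tr}R$ by minus the changes in $P^2(3\beta^2\beta'+\beta'^3)$ and $P^2\beta'$ respectively. The initial quadratic parts are minus these same quantities, and the sequence ends at $P=0$. Field theory and gravity therefore agree up to $O(N)$, for all $b_i$ and all pairs $(Y_+,Y_-)$.

The multiplets added or removed form real representations, so $a$ is stationary at zero mixing with the unbroken flavour ${\rm U}(1)$'s. This parallels the symmetry between the hemispheres found in section 4.1.

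## 6 Conclusion

Toric $\mathcal N=1$ punctures with positive fluxes have a classification and a central charge formula as explicit as those of $\mathcal N=2$ punctures. Resolved orbifolds with compact exceptional divisors belong to a separate branch with negative fluxes. On that branch we have proved the variational principle and uniqueness, but have given an existence criterion only for the symmetric $\mathbb Z_3$ example.

Two further questions remain open. Our field theory construction covers two colours, and general diagrams appear to need other operations. It is also not known whether admissibility is sufficient for a supergravity solution to exist.
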